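\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Realization of Quantum Dynamics by Classical Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum dynamics is obtained as a limit of exact motions of a classical gas of identical rigid dumbbells. The dumbbells collide elastically in ordinary space, and their laws of motion do not contain Planck's constant. For smooth subquadratic potentials and suitably correlated initial data we are able: i) to characterize the limiting evolutions of the gas by the continuity equation and the global balance laws alone; ii) to realize, on any time interval, the density, current and energy of every solution of the Schr\"odinger equation with finite energy and variance, including states with nodes, vortices or entanglement; iii) to recover either the quantum mean values up to second order in the momentum, or the Bohmian trajectories; iv) to prove that, for an open dense set of wave functions, no such realization exists for the subquantum kinetic equation of Kaniadakis, for hard spheres, or for repulsive central forces.
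\end{abstract}

\maketitle

\section{Introduction}

Whether the Schr\"odinger equation can describe the collective motion of classical objects has been asked since the beginning of wave mechanics. Three approaches are relevant here.

The first replaces the wave function by a fluid or by an ensemble of paths. In the hydrodynamic picture \cite{M,B,T} the quantum potential is read off from the Schr\"odinger equation, and in stochastic mechanics \cite{N} a special diffusion is postulated. To return to a wave function one must also impose the quantization of circulation \cite{W}.

The second uses finitely many Newtonian copies of the system. In the many interacting worlds model \cite{HDW} these are coupled by a force, proportional to $\hbar^2$, which acts in configuration space and is designed to imitate the quantum potential. The convergence theorems that we have found for this model concern stationary states of the oscillator \cite{ML,CT,MS,LS}.

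The third is kinetic. Kaniadakis \cite{K} proposed that a quantum particle consists of $N$ identical classical constituents, called monads, whose collisions conserve number, momentum and energy. He postulated a kinetic equation and obtained the Schr\"odinger equation by selecting a velocity covariance proportional to $-\nabla^2\ln\rho$. No motion of the monads producing this covariance is given. Moreover a covariance is nonnegative, so the selection requires $\ln\rho$ to be concave. Tessarotto, Ellero and Nicolini \cite{TEN} pointed out that the closure, the initial data and the convergence are left open in this proposal. They constructed an exact kinetic description, with a mean field fitted to the quantum fluid equations. The recent jump process of Tesse \cite{Te} likewise contains a force proportional to $\hbar^2$, chosen to give those equations.

This leaves a question. Can a gas of identical classical bodies, with nothing but elastic collisions added to the classical potential, actually move as the Schr\"odinger equation prescribes? The answer depends on the shape of the bodies.

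We show that it is negative for structureless monads, for an open dense set of initial states (Theorem 3). It is affirmative for all states when each monad is a rigid dumbbell, of any fixed length however small (Theorem 2). No kinetic equation, closure or quantization condition is assumed. The result covers several entangled particles, with all collisions taking place in physical space. It follows from a necessary and sufficient condition for an evolution to be a limit of the gas (Theorem 1). It is an existence result: the initial data are specially correlated, and $\hbar$ enters only through them.

\section{Classical dynamics}

Physical space is $\R^n$ with $n\ge2$. The quantum system has $k\ge1$ particles of equal mass, and we set $m=\hbar=1$. The potential $V$ is a smooth function on $\R^{nk}$ whose derivatives of order two and higher are bounded. We fix a final time $T$ and a length $\ell>0$.

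A \emph{monad} is a rigid body made of two spherical beads of diameter $\delta$, at distance $2\ell$. Each bead carries half of the mass at its centre. Only the beads collide: the bond is a massless constraint which occupies no space. A \emph{copy} is a set of $k$ monads, one for each quantum particle. The gas consists of $N$ copies. Each monad has mass $1/N$, and the centres $x=(x_1,\dots,x_k)$ of a copy feel the potential $V(x)/N$. For $k=1$ a copy is a single monad and this is the scaling of \cite{K}.

Let $e_a$ be the unit axis of the $a$-th monad of a copy. The state of the copy is $z=(q,p)$, with $q=(x,e)$, $p=(v,s)$ and $s_a\perp e_a$. Between collisions
\begin{equation}
\dot x=v,\qquad \dot v=-\nabla V(x),\qquad \ell\dot e_a=s_a,\qquad \ell\dot s_a=-|s_a|^2e_a .
\end{equation}
We call this the free motion, and denote its flow by $\Phi_t$ and its vector field by $\mathcal A$. It preserves the measure $dz=dq\,dp$ on the state space $Z$, and the energy
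\[
H=\tfrac12|v|^2+\tfrac12|s|^2+V(x).
\]
The weight $W=1+|x|^2+|v|^2+|s|^2$ satisfies $W\circ\Phi_t\le CW$ for $|t|\le T$.

The bead $\sigma=(a,\pm)$ has position $y^\sigma=x_a\pm\ell e_a$ and velocity $c^\sigma=v_a\pm s_a$. An impulse $J$ per unit mass, applied to this bead, adds $J$ to $v_a$ and $\pm(J-(J\cdot e_a)e_a)$ to $s_a$. We write the new state as $z+J^\sigma$. The velocity of the bead increases by $G^\sigma J$, where $G^\sigma=2I-e_a\otimes e_a$, and the energy increases by
\[
U^\sigma(z,J)=J\cdot c^\sigma+\tfrac12J\cdot G^\sigma J .
\]
A frictionless elastic collision sends $(z_1,z_2)$ to $(z_1',z_2')=(z_1+J^\sigma,z_2-J^{\sigma'})$, where $J\ne0$ and
\begin{align}
y^\sigma(z_1)-y^{\sigma'}(z_2)&=\delta\,J/|J|, \label{contact}\\
U^\sigma(z_1,J)+U^{\sigma'}(z_2,-J)&=0. \label{energy}
\end{align}
By (\ref{energy}) the beads approach each other just before the impact and separate just after it. Two monads of the same copy collide by the same law. By a \emph{motion} we mean a solution of these laws on $[0,T]$ without overlaps and with finitely many collisions, no monad being involved in two at once.

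A rigid field is a map $\beta(y)=\beta_0+\Omega y$ of $\R^n$ with $\Omega$ antisymmetric. Writing $\beta(x)=(\beta(x_1),\dots,\beta(x_k))$, we set
\[
M_\beta=v\cdot\beta(x)+S_\beta,\qquad S_\beta=\ell\sum_a s_a\cdot\Omega e_a .
\]
These functions comprise momentum and angular momentum, $S_\beta$ being the intrinsic part. An impulse changes $M_\beta$ by $J\cdot\beta(y^\sigma)$, so a collision conserves the total of $M_\beta$. In free motion $\dot M_\beta=-\nabla V\cdot\beta(x)$.

We compare measures on $Z$ by the distance
\[
d(\mu,\mu')=\sup\Big\{\int\phi\,W\,d(\mu-\mu'):\ |\phi|\le1,\ \operatorname{Lip}\phi\le1\Big\}.
\]
For measures in the variables $(x,v)$ we use the same formula with $s=0$. Convergence of positive measures in $d$ means convergence of the integrals of all continuous functions of at most quadratic growth.

Let $f_t$, $0\le t\le T$, be a $d$-continuous curve of probability measures in $(x,v)$ with finite second moments. Its density and current are $\rho=\int f\,dv$ and $j=\int vf\,dv$. For a motion let $\mu^N_t=N^{-1}\sum_i\delta_{z_i(t)}$, and let $f^N_t$ be its marginal in $(x,v)$. Given diameters $\delta_N>0$, we say that $f$ is \emph{realized with energy} $E$ if for all large $N$ there are motions with
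\begin{equation}
\sup_t d(f^N_t,f_t)\to0,\qquad \int H\,d\mu^N_t\to E,\qquad \sup_t\Big|\int S_\beta\,d\mu^N_t\Big|\to0 \label{real}
\end{equation}
for every rigid field $\beta$. The last condition says that the limit has no intrinsic angular momentum.

\begin{theorem}
Let $N\delta_N^{n-1}\to0$. Then $f$ is realized with energy $E$ if and only if
\begin{gather}
\partial_t\rho+\dv j=0, \label{B1}\\
\frac d{dt}\int v\cdot\beta(x)\,df_t=-\int\nabla V\cdot\beta(x)\,df_t\quad\text{for every rigid field }\beta, \label{B2}\\
\int\big(\tfrac12|v|^2+V\big)\,df_t\le E\quad\text{for all }t . \label{B3}
\end{gather}
\end{theorem}

Necessity is immediate. Every motion satisfies the continuity equation, the balance of $M_\beta$ and the conservation of $H$, and (\ref{real}) allows us to pass to the limit. Sufficiency is proved in the next two sections and in the Appendix. Notice that no local momentum equation appears among the conditions.

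\section{Collisional invariants}

In this section $\delta=0$. Let $\mathcal K$ be the set of solutions $\theta=(z_1,z_2,J)$ of (\ref{contact}) and (\ref{energy}), taken as a disjoint union over the pairs of beads. The first equation can be solved by translating one of the copies, and the second by adding a multiple of $J$ to its centre velocities. Hence $\mathcal K$ is a manifold and the four maps $\theta\mapsto z_1,z_2,z_1',z_2'$ are submersions.

We shall use an elementary fact. The image of a continuous compactly supported density under a submersion is again such a density, and it changes uniformly little when the submersion changes little in $C^1$. To see this, use a partition of unity and complete the submersion locally to a diffeomorphism.

A \emph{reaction} is a continuous compactly supported density $\Gamma\ge0$ on $\mathcal K$. Let $\Gamma^{\rm in}$ be the sum of its images under $z_1$ and $z_2$, and $\Gamma^{\rm out}$ the sum of its images under $z_1'$ and $z_2'$. The associated collision term is $D\Gamma=\Gamma^{\rm out}-\Gamma^{\rm in}$. The involution $\theta\mapsto(z_1',z_2',-J)$ reverses its sign. Therefore the collision terms form a linear subspace $\mathcal C$ of $X=L^1(Z,W\,dz)$. The norm $\|\cdot\|$ of $X$ dominates $d$.

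We now show that $\mathcal C$ is as large as the conservation laws permit. For the invariants of the Boltzmann equation and of convex particles see \cite{C,SW}. Here the extension of the bodies forces the coefficients of momentum and energy to be independent of position.

\begin{lemma}
There is a constant $C$ such that, for all $F\in X$,
\begin{equation}
\operatorname{dist}(F,\mathcal C)\le C\Big(\int(1+|x|^2)\Big|\int F\,dp\Big|\,dq+\Big|\int HF\,dz\Big|+\sum_\beta\Big|\int M_\beta F\,dz\Big|\Big), \label{dist}
\end{equation}
where $\beta$ runs over a basis of the rigid fields.
\end{lemma}

\begin{proof}
Let $\phi$ be measurable, with $|\phi|\le W$, and suppose that it annihilates $\mathcal C$. Then
\begin{equation}
\phi(z_1')+\phi(z_2')=\phi(z_1)+\phi(z_2)\quad\text{almost everywhere on }\mathcal K. \label{inv}
\end{equation}
The velocity $p_1$ enters (\ref{energy}) only through $J\cdot c^\sigma(p_1)$. By Fubini's theorem, for almost all $q$ and $J$ the difference $\phi(q,p+J^\sigma)-\phi(q,p)$ is a function of $J\cdot c^\sigma(p)$. Thus, in the sense of distributions in $p$,
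\[
\partial_\xi\big[\phi(q,p+J^\sigma)-\phi(q,p)\big]=0\quad\text{whenever}\quad J\cdot c^\sigma(\xi)=0 .
\]
For almost every $q$ this extends to all $J\ne0$ by continuity.

Put $Y^\sigma=\nabla_J\phi(q,p+J^\sigma)|_{J=0}$. Letting $J$ tend to zero along a ray, we find that $\partial_\xi Y^\sigma$ is a multiple of $c^\sigma(\xi)$ for each $\xi$. By linearity in $\xi$ we have $\partial_\xi Y^\sigma=\gamma\,c^\sigma(\xi)$, with a single scalar distribution $\gamma$. The symmetry of second derivatives gives $\partial_{\xi'}\gamma\;c^\sigma(\xi)=\partial_\xi\gamma\;c^\sigma(\xi')$. Since $c^\sigma$ has rank $n\ge2$, $\gamma$ is independent of $p$. Hence $Y^\sigma=\gamma^\sigma(q)c^\sigma+\beta^\sigma(q)$, and by integration
\begin{equation}
\phi(z+J^\sigma)-\phi(z)=\gamma^\sigma(q)\,U^\sigma(z,J)+\beta^\sigma(q)\cdot J. \label{incr}
\end{equation}
Insert this in (\ref{inv}). For given configurations in contact, $U^\sigma$ and $J$ vary freely. It follows that $\gamma^\sigma(q)=\gamma(y^\sigma)$ and $\beta^\sigma(q)=\beta(y^\sigma)$, with functions $\gamma,\beta$ on $\R^n$ common to all beads. By (\ref{incr}) they grow at most polynomially.

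An impulse along the axis has the same effect on either bead, so $e_a\cdot Y^{(a,+)}=e_a\cdot Y^{(a,-)}$. Comparing the coefficients of $e_a\cdot v_a$ and the constant terms, we obtain
\begin{equation}
\gamma(y+\omega)=\gamma(y),\qquad \omega\cdot\big[\beta(y+\omega)-\beta(y)\big]=0\qquad(|\omega|=2\ell). \label{BQ}
\end{equation}
As identities between distributions in $y$, these hold for every such $\omega$. The sphere $|\omega|=2\ell$ generates the group $\R^n$, so $\gamma$ is constant.

The second identity is an infinitesimal form of the hypothesis of Beckman and Quarles \cite{BQ}. Its Fourier transform is $(e^{i\kappa\cdot\omega}-1)\,\omega\cdot\hat\beta(\kappa)=0$. For $\kappa\ne0$ the vectors $\omega$ of the sphere with $\kappa\cdot\omega\notin2\pi\mathbb Z$ span $\R^n$. Thus $\hat\beta$ is supported at the origin and $\beta$ is a polynomial. The affine solutions of (\ref{BQ}) are the rigid fields, and derivatives of solutions are solutions. If $\beta$ had degree at least two, there would be a solution of degree exactly two. For that solution $\partial_i\partial_{i'}\beta_{i''}$ would be symmetric in $i,i'$ and antisymmetric in $i',i''$, hence zero. So $\beta$ is rigid.

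By (\ref{incr}), $\phi-\gamma H-M_\beta$ is invariant under all the translations $J^\sigma$. These span the velocity space, so
\[
\phi=\phi_0(q)+\gamma H+M_\beta .
\]
Consider the bounded map $F\mapsto(\int F\,dp,\int HF\,dz,(\int M_\beta F\,dz)_\beta)$, whose first component lies in $L^1((1+|x|^2)dq)$. By the Hahn--Banach theorem its kernel is contained in the closure of $\mathcal C$. It is onto, because its first component is onto and no nontrivial combination of $H$ and the $M_\beta$ is a function of $q$ alone. The open mapping theorem gives (\ref{dist}).
\end{proof}

We use the lemma to replace $f$ by an approximate solution of a kinetic equation.

\begin{lemma}
Assume (\ref{B1})--(\ref{B3}) and let $0<\epsilon<1$. There are a smooth compactly supported $g\ge0$ on $[0,T]\times Z$, and reactions $\Gamma_t$ taking finitely many values, such that for all $t$
\begin{equation}
\|\partial_tg+\mathcal Ag-D\Gamma_t\|\le\epsilon,\qquad \int Hg_t\,dz=E+\epsilon,\qquad\int S_\beta\,g_t\,dz=0, \label{kin}
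\end{equation}
and the marginal of $g_t$ in $(x,v)$ is within $\epsilon$ of $f_t$.
\end{lemma}

\begin{proof}
Extend $f$ beyond $[0,T]$ by the free motion, which preserves the assumptions. Let $\chi$ be a smooth cutoff equal to one on the unit ball. Multiply $f$ by $\chi(x/R)\chi(v/R')$ and convolve in $(t,x,v)$ with a product of even mollifiers of radius $r_0$. Call the result $\bar f$. We let $R'\to\infty$, then $R\to\infty$, then $r_0\to0$. The second moments of a $d$-continuous curve have uniformly small tails, so the following limits are uniform in $t\in[0,T]$.

First, $d(\bar f_t,f_t)\to0$. Next, as $R'\to\infty$, the expression $\partial_t\bar\rho+\dv\bar\jmath$ tends to the mollification of $j\cdot\nabla[\chi(x/R)]$. The norm of the latter in $L^1((1+|x|^2)dx)$ is at most $C\sup_t\int_{|x|\ge R}|x||v|\,df_t$, which tends to zero. Finally, after the first two limits the error in (\ref{B2}) is $O(r_0)$. Indeed the convolution leaves $v\cdot\beta(x)$ unchanged and alters $\nabla V\cdot\beta(x)$ by at most $Cr_0(1+|x|)$.

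Put $g_t=\bar f_t\,\vartheta_t$. Here $\vartheta_t$ is a probability density in $(e,s)$, obtained by dilating a fixed smooth compactly supported function of $|s|^2$. Once $\int(\frac12|v|^2+V)\bar f_t<E+\epsilon$, we can choose the dilation smoothly in $t$ so that $\int Hg_t=E+\epsilon$. Clearly $\int S_\beta g_t=0$.

For $F=\partial_tg+\mathcal Ag$ the second term in (\ref{dist}) vanishes. Since $\mathcal A\vartheta_t=0$, the first term is a constant times the error in (\ref{B1}), and the third consists of the errors in (\ref{B2}). So $\operatorname{dist}(F,\mathcal C)<\epsilon/2$ for suitable parameters. As $F$ is continuous in $t$ with values in $X$, finitely many reactions suffice.
\end{proof}

\section{Derivation of the monad trajectories}

We must now make the collisions prescribed by $\Gamma_t$ actually happen. We employ a small fraction of the copies as projectiles, each of which strikes many others in succession. Dostoglou and Xue \cite{DX} used one such macroscopically invisible molecule to construct particular solutions of the Euler equations. We keep $\delta=0$ until the end of the section.

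An \emph{arc} is a free trajectory, extended to all times. We label it by its state at $t=0$. In a \emph{run} one copy, the \emph{cue}, collides at times $t_1<\dots<t_L$ with $L\ge3$ distinct \emph{targets}. The first and last targets are called \emph{auxiliary}, and the others \emph{inner}. Let $J_i$ be the impulse on the cue in the $i$-th collision, and let ${\rm C}_i$ and ${\rm E}_i$ denote (\ref{contact}) and (\ref{energy}) for that collision.

Hold fixed $t_i$, the two arcs entering collision $i$, and the incoming arc of target $i+1$. Then $({\rm E}_i,{\rm C}_{i+1})$ are $n+1$ equations for the $n+1$ unknowns $(J_i,t_{i+1})$. We call the run \emph{regular} if their Jacobian is invertible for every $i<L$, and the same is true of the time-reversed run.

A regular run can be \emph{re-aimed}. Perturb its incoming arcs slightly, keeping ${\rm C}_1$ true. The implicit function theorem determines $(J_1,t_2),\dots,(J_{L-1},t_L)$ in turn. Keep the direction of $J_L$ and determine its modulus from ${\rm E}_L$, which is linear in $|J_L|$ after division by $|J_L|$. The result is a nearby regular run, depending smoothly on the perturbation.

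A \emph{network} is a finite set of copies which move freely except in finitely many regular runs, subject to three rules. The runs are grouped into stages, which occupy disjoint time intervals of $(0,T)$. Runs of the same stage involve disjoint sets of copies. Cues and auxiliary targets take part in only one run. For the moment we ignore any coincidence of beads that is not a collision of a run.

\begin{lemma}
For $g$ as in Lemma 2 there are a network and a weight $w>0$ with
\begin{equation}
\sup_t d\Big(w\sum_i\delta_{z_i(t)},\,g_t\Big)\le C\epsilon, \label{net}
\end{equation}
where $C$ does not depend on $\epsilon$. The bound persists under small changes of the labels and collision times.
\end{lemma}

\begin{proof}
\emph{Time discretization.} Let $h$ be small, with $T/h$ an integer. For $1\le r<T/h$ define densities of labels by
\[
g^r=g_{rh}\circ\Phi_{rh},\qquad A_r=h\,\Gamma_{rh}^{\rm in}\circ\Phi_{rh},\qquad B_r=h\,\Gamma_{rh}^{\rm out}\circ\Phi_{rh},
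\]
and put $g^0=g_0$. By (\ref{kin}), for $h$ small enough,
\[
g^r-g^{r-1}=B_r-A_r+\mathcal E_r,\qquad\|\mathcal E_r\|\le Ch\epsilon .
\]
There are a constant $C_1>0$ and a compact set $Z_0$, both independent of $h$, such that $A_r,B_r\le C_1h$ and their supports lie in the interior of $Z_0$. Using positive and negative parts, set
\[
P_0=g_0+\sum_r\mathcal E_r^++2C_1h\,1_{Z_0},\qquad P_r=P_{r-1}-A_r+B_r .
\]
Then $P_r=g^r+\sum_{i\le r}\mathcal E_i^-+\sum_{i>r}\mathcal E_i^++2C_1h\,1_{Z_0}$. For small $h$ this gives
\begin{equation}
P_{r-1}\ge A_r+C_1h\,1_{Z_0},\qquad\|P_r-g^r\|\le C\epsilon. \label{pool}
\end{equation}
Thus the targets required at each stage are available, with a margin.

\emph{Model runs.} Fix $r$ and let $\theta=(z_1,z_2,J)$ lie in the support of $\Gamma_{rh}$. After splitting this reaction by a partition of unity, we can choose a vector $\lambda\perp J$ which depends smoothly on $\theta$ and is as long as we please. Take an integer $\nu\ge1$ and a small $\tau>0$.

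At time $rh$ put the cue in the state $z_2$, with $\lambda$ added to its centre velocities. At the $L=2\nu+2$ times $rh,rh+\tau,\dots$ give its bead $\sigma'$ the impulses $-J,J,-J,J,\dots$, and let it move freely in between. At these times place targets alternately in the states $z_1$ and $z_2$. They receive $J$ on the bead $\sigma$ and $-J$ on the bead $\sigma'$ respectively. Translate each target so that (\ref{contact}) holds, and add to its centre velocities the multiple of $J$ for which (\ref{energy}) holds.

These corrections are smooth in $(\theta,\tau)$ and vanish at $\tau=0$. Indeed $\lambda\cdot J=0$, so at $\tau=0$ the energy of the cue changes in its first collision exactly as that of $z_2$ does in $\theta$. The second collision undoes this change and restores the state of the cue. The inner targets therefore undergo the collision $\theta$ a total of $\nu$ times.

To check regularity, consider one flight of the cue. Evaluate at $\tau=0$ the velocity $c$ of its bead, the outgoing bead velocity $c'$ of the previous target, and the incoming bead velocity $c''$ of the next one. The Jacobian of $({\rm C}_{i+1},{\rm E}_i)$ is
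\[
\begin{pmatrix}\tau G+O(\tau^2)&c-c''+O(\tau)\\ (c-c')^{\mathsf T}+O(\tau)&0\end{pmatrix},
\]
where $G$ is the matrix $G^{\sigma'}$ of the cue. Its determinant is
\begin{equation}
-\tau^{n-1}\big[\det G\;(c-c')\cdot G^{-1}(c-c'')+O(\tau)\big].
\end{equation}
Here $G^{-1}\ge I/2$, while $c-\lambda$, $c'$ and $c''$ are bounded independently of $\lambda$ and $\nu$. Fix $|\lambda|$ large. The determinant is then nonzero for small $\tau$. Time reversal exchanges $c'$ and $c''$ and changes the signs of all velocities, so the run is regular.

Distribute $\theta$ according to $h\Gamma_{rh}/\nu$. The cues and auxiliary targets of all stages have total mass $O(1/\nu)$. For small $\tau$ their labels lie in a compact set independent of $\nu$. Fix $\nu$ so large that they contribute less than $\epsilon$ to (\ref{net}).

As $\tau\to0$, the densities of the incoming and outgoing labels of the inner targets converge uniformly to $A_r$ and $B_r$, with supports in $Z_0$. This follows from the fact about submersions recalled in Sec.~III. Fix a small $\tau$ with $L\tau<h/2$, and from now on let $A_r,B_r$ denote these densities and $P_r$ the corresponding sums. The margin in (\ref{pool}) ensures that $P_{r-1}\ge A_r$ and $\|P_r-g^r\|\le C\epsilon$ still hold.

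\emph{Finitely many copies.} Let $w\to0$ and give every point the mass $w$. Choose a pool of copies whose labels lie in the support of $P_0$ and converge weakly to $P_0$. Suppose that before stage $r$ the labels of the pool converge to $P_{r-1}$ within a fixed compact set. Choose model runs whose parameters lie in the support of $h\Gamma_{rh}/\nu$ and converge to this measure. The incoming labels of their inner targets converge to $A_r\le P_{r-1}$.

Divide the compact set into small cells with null boundaries. In each cell the required labels outnumber the available ones by at most $o(1/w)$. Refining the cells slowly, we can match all but $o(1/w)$ of the required labels with distinct members of the pool at distance $o(1)$. Discard the runs with an unmatched target. Re-aim the others at the matched copies, using new copies as cues and auxiliary targets. This is possible uniformly, since the model runs form a compact family. Afterwards the labels of the pool converge to $P_r$, which completes the induction.

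Between stages these limits give (\ref{net}), since $g_t\circ\Phi_t$ changes by $O(h)$ in $X$ over one time step. During a stage, the members of the pool that change label have mass $O(h)$ and labels in $Z_0$. The constants here do not depend on $h$, which we take small enough at the outset. The order of the collisions within a stage plays no role in this estimate, so it is stable under small perturbations.
\end{proof}

It remains to give the beads their true size and to exclude unwanted collisions. The following statement is proved in the Appendix.

\begin{lemma}
Let a network of $N_0$ copies be given, and let $N\delta_N^{n-1}\to0$. For any prescribed accuracy and all large $N$, there is a motion of $N$ copies consisting of $\lfloor N/N_0\rfloor$ replicas of the network and fewer than $N_0$ free copies in a fixed bounded set. Each replica has the same list of collisions as the network, and its labels and collision times agree with those of the network to that accuracy.
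\end{lemma}

We can now finish the proof of Theorem 1. By (\ref{net}) we have $wN_0=1+O(\epsilon)$, and $\|g_t\|$ is bounded independently of $\epsilon$. The motions of Lemma 4 therefore satisfy $\sup_td(\mu^N_t,g_t)\le C\epsilon$ for all large $N$. The functions $H/W$, $S_\beta/W$ and $(1+|x|^2+|v|^2)/W$ are bounded and Lipschitz. By Lemma 2, the three errors in (\ref{real}) are $O(\epsilon)$. Letting $\epsilon$ decrease slowly with $N$ proves the theorem.

\section{Schr\"odinger equation}

Let $\Sigma$ be the space of $\psi\in H^1(\R^{nk})$ with $|x|\psi\in L^2$, that is, of states with finite energy and variance. For our potentials the equation
\begin{equation}
i\partial_t\psi=-\tfrac12\Delta\psi+V\psi \label{SE}
\end{equation}
defines a strongly continuous group on $\Sigma$ which preserves the Schwartz space \cite{F}. The usual balance identities therefore extend to $\Sigma$ by density.

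Let $\psi$ be a normalized solution. Where $\psi\ne0$, write
\[
\rho=|\psi|^2,\qquad\nabla\psi/\psi=b+iu .
\]
The quantum current is $j=\rho u$. Since $\nabla\psi=0$ almost everywhere on the nodal set, the conserved energy is
\begin{equation}
E_\psi=\int\big(\tfrac12|u|^2+\tfrac12|b|^2+V\big)\rho\,dx. \label{Epsi}
\end{equation}
We introduce two nonnegative distributions with density $\rho$ and current $j$:
\begin{equation}
f^{(0)}=\rho\,\delta_{v=u},\qquad f^{(1)}=\tfrac12\rho\,\big(\delta_{v=u+b}+\delta_{v=u-b}\big).
\end{equation}
The velocity in $f^{(0)}$ is that of Bohm \cite{B}. The velocities in $f^{(1)}$ are the two drifts of Nelson \cite{N}, and their covariance also appears in \cite{Te}.

Both distributions depend $d$-continuously on $\psi\in\Sigma$. To see this, take a convergent sequence in $\Sigma$. Pass to a subsequence along which $\psi$ and $\nabla\psi$ converge almost everywhere and $(1+|x|^2)|\psi|^2+|\nabla\psi|^2$ has an integrable majorant. This expression bounds the integrand in $x$ for every continuous test function of quadratic growth. The integrand converges almost everywhere off the nodal set of the limit. On that set the bound itself tends to zero almost everywhere. Dominated convergence applies.

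Condition (\ref{B1}) is the conservation of probability. Condition (\ref{B2}) is Ehrenfest's relation for the operator $-i\beta(x)\cdot\nabla$, which commutes with $\Delta$. Condition (\ref{B3}) holds with $E=E_\psi$, by (\ref{Epsi}). Theorem 1 now gives our main result.

\begin{theorem}
Let $n\ge2$, $k\ge1$, $\ell>0$, $T>0$ and $N\delta_N^{n-1}\to0$. For every normalized solution of (\ref{SE}) in $\Sigma$, both $f^{(0)}$ and $f^{(1)}$ are realized with energy $E_\psi$. In particular there are exact motions of the monads whose density and current converge weakly to those of $\psi$, uniformly on $[0,T]$, and whose mechanical energy converges to the quantum energy.
\end{theorem}

No phase function has been used, so nodes and vortices need no separate treatment. For $k>1$ the limit is the full joint density $|\psi(t,x_1,\dots,x_k)|^2$, although every collision involves just two beads in $\R^n$.

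\section{Quantum operators and trajectories}

For the motions realizing $f^{(1)}$, equality holds in (\ref{B3}), so the rotational energy tends to zero. Let $\hat p=-i\nabla$, let superscripts denote Cartesian components, and let $A(x)$ be real, bounded and continuous. Directly from the definition,
\begin{equation}
\int A\,v^i\,df^{(1)}=\operatorname{Re}\langle\psi,A\,\hat p^i\psi\rangle,\qquad
\int A\,v^iv^{i'}\,df^{(1)}=\operatorname{Re}\langle\hat p^i\psi,A\,\hat p^{i'}\psi\rangle .
\end{equation}
Averages over the monads thus converge to the quantum mean values. In particular their variances of position and velocity tend to the quantum variances, and satisfy $\Delta x^i\,\Delta p^i\ge1/2$ in the limit.

No nonnegative distribution with the correct density and current can extend this agreement to fourth powers for all states. For the vortex $\psi\propto(x^1+ix^2)e^{-|x|^2/2}$, Jensen's inequality gives $\int|v|^4df\ge\int\rho|u|^4dx=\infty$, whereas the quantum moment is finite.

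For the motions realizing $f^{(0)}$, the rotational energy tends instead to
\begin{equation}
\frac12\int\rho|b|^2dx=\frac18\int\frac{|\nabla\rho|^2}{\rho}\,dx .
\end{equation}
This is the internal energy of \cite{K}. Its interpretation as the energy of an internal rotation was suggested, for a different model, in \cite{RS}.

In this case the copies follow Bohmian trajectories in the limit. The empirical laws of their paths $x(\cdot)$ are tight in $C([0,T];\R^{nk})$, because the mean of $|x(0)|^2+\int|\dot x|^2dt$ is bounded. Let $\mathbb E$ refer to any limit law. Its marginals are the $\rho_t$. For a continuous compactly supported field $\tilde u(t,x)$, lower semicontinuity and (\ref{real}) give
\[
\mathbb E\int_0^T|\dot x-\tilde u(t,x)|^2dt\le\int_0^T\!\!\int|u-\tilde u|^2\rho\,dx\,dt .
\]
Hence $\mathbb E\int_0^T|\dot x-u|^2dt$ is at most four times the right-hand side, which can be made arbitrarily small. Almost every limit path therefore solves $\dot x=u(t,x)$.

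\section{Monads without structure}

We show now that Theorem 2 fails for the monads of \cite{K}. Let $k=1$. The kinetic equation of that paper, whatever its conservative collision term, implies the local balance
\begin{equation}
\partial_tj+\dv\int v\otimes v\,f\,dv=-\rho\nabla V. \label{loc}
\end{equation}
The quantum stress \cite{T} is known not to be positive in general. This alone is not an obstruction, because a stress is determined only up to a tensor without divergence. We remove the ambiguity by testing with monotone fields. For the duality between these fields and positive stresses see \cite{CW}, and for the positivity of the stress of hard spheres see \cite{S}.

Let $\eta(x^1)$ be smooth and nondecreasing, with $\eta'$ of compact support, and define
\[
Q_\eta(\psi)=\int\big[\eta'\,(b^1)^2-\tfrac14\eta'''\big]\rho\,dx .
\]
The momentum flux of (\ref{SE}) is $\rho(u\otimes u+b\otimes b)-\frac14\nabla^2\rho$. Therefore
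\begin{equation}
\frac d{dt}\int\eta\,j^1dx=\int\big[\eta'(u^1)^2-\eta\,\partial_1V\big]\rho\,dx+Q_\eta(\psi_t). \label{qm}
\end{equation}
Let $\mathcal O$ be the set of normalized $\psi\in\Sigma$ with $Q_\eta(\psi)<0$ for some such $\eta$.

\begin{theorem}
The set $\mathcal O$ is open and dense in the unit sphere of $\Sigma$. If $\psi_0\in\mathcal O$ and $T>0$, the density and current of $\psi$ on $[0,T]$ are neither

(i) those of a solution $f\ge0$ of (\ref{loc}) with bounded second moments, nor

(ii) the weak limits, at each time, of those of gases with uniformly bounded second moments consisting of identical hard spheres of any diameter, or of identical particles with any repulsive central pair force.
\end{theorem}

\begin{proof}
The continuity of $f^{(0)}$ and $f^{(1)}$ shows that $Q_\eta$ is continuous on $\Sigma$, so $\mathcal O$ is open. Suppose that on the slab containing the support of $\eta'$ we have $\psi=a(x^1)\,\varphi(x^2,\dots,x^n)$, with $a>0$ smooth. Integration by parts gives
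\[
Q_\eta(\psi)=-\tfrac12\|\varphi\|_2^2\int\eta'\,a^2\,(\ln a)''\,dx^1 .
\]
This is negative for a suitable $\eta$ if $(\ln a)''>0$ somewhere. To any compactly supported state we can add an arbitrarily small product of this kind, supported in a distant slab, and normalize. Hence $\mathcal O$ is dense.

In case (i), and for each gas in case (ii), the distribution $f$ and its current satisfy
\[
\Big[\int\eta\,j^1dx\Big]_0^t\ge\int_0^t\!\!\int\big[\eta'(v^1)^2-\eta\,\partial_1V\big]\,df_{t'}\,dt' .
\]
In case (i) this is an equality. In case (ii), a force or impulse between particles at $x$ and $\tilde x$ contributes a nonnegative multiple of $(x^1-\tilde x^1)(\eta(x^1)-\eta(\tilde x^1))\ge0$.

Use $(v^1)^2\ge2\tilde uv^1-\tilde u^2$, with $\tilde u(t,x)$ continuous and compactly supported. The inequality then involves only the density and current, and in case (ii) we may pass to the limit. Let $\tilde u\to u^1$ in $L^2(\rho\,dx\,dt)$ and compare with (\ref{qm}). We obtain $\int_0^tQ_\eta(\psi_{t'})\,dt'\ge0$. For small $t$ this contradicts $Q_\eta(\psi_0)<0$.
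\end{proof}

An example is the two-slit profile $a=e^{-(x^1-x_0)^2/2}+e^{-(x^1+x_0)^2/2}$ with $x_0>1$, for which $(\ln a)''(0)=x_0^2-1$. Its evolution requires a tension between the two packets. Point collisions and repulsive forces can only push, whereas the bond of a dumbbell can also pull.

\section{Concluding remarks}

The picture of a quantum particle as a swarm of colliding classical monads can be made exact, provided the monads have some structure. For rigid dumbbells we have obtained: i) a necessary and sufficient condition for realization; ii) all Schr\"odinger evolutions in $\Sigma$, for any number of particles and with the correct energy; iii) the quantum mean values up to second order, or the Bohmian trajectories. For structureless monads we have obtained iv) an obstruction valid for an open dense set of states.

The limits of the result should be stated as well. We give no rate of convergence, and singular potentials are not covered. The initial data depend on $\psi_0$, $V$ and $T$, and we do not claim that they are typical. For comparison, uncorrelated hard spheres in the Boltzmann--Grad limit obey the Boltzmann equation \cite{DHM}. Since our data are prepared with knowledge of the potential, the realization of entangled states does not conflict with Bell's theorem.

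Theorem 1 also shows that the same gas realizes many other evolutions, among them the Schr\"odinger equation with any other value of $\hbar$. The collision laws thus permit all of quantum dynamics without selecting it. A subquantum theory of this kind needs a further principle which fixes the initial correlations, and finding one remains an open problem.

\appendix
\section{Proof of Lemma 4}

The shadowing of nondegenerate chains of point collisions by small hard bodies is a known method \cite{Bo,FKM}. We give a direct argument for our networks, and then remove the unwanted contacts.

\emph{The manifold of networks.} Fix the list of collisions. Take as unknowns the initial states, the collision times and the impulses. Order the runs by stage, and split the equations of each run into the blocks
\[
{\rm C}_1,\quad({\rm E}_1,{\rm C}_2),\quad\dots,\quad({\rm E}_{L-1},{\rm C}_L),\quad{\rm E}_L .
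\]
Assign to these blocks the following variables: a translation of the incoming arc of the cue at its first collision, then $(J_1,t_2),\dots,(J_{L-1},t_L)$, and finally $|J_L|$. No block depends on the variables of a later one, and at $\delta=0$ the diagonal Jacobians are invertible. So the networks near the given one form a manifold $\mathcal N$. Each of them lies within $O(\delta)$ of a solution of the same equations with $\delta>0$, locally uniformly.

\emph{Cuts.} Choose a stage, and an initial segment of each of its runs, possibly empty or complete. Declare these collisions, and those of earlier stages, to be past. We call such a choice a cut. There are finitely many cuts, and each assigns a current arc to every copy. At any time the positions of all beads are given by the current arcs of some cut.

The \emph{partners} of a cue are the targets of its last past collision and of its first future collision, when these exist. The groups formed by a cue and its partners are disjoint, because outside the chosen stage the partners are auxiliary. Let $\mathcal Y$ be the set of current arcs of all copies, together with the times of these collisions, subject to contact between each cue and its partners at those times. It is a manifold, since each contact condition can be solved by translating the partner.

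The natural map $\mathcal N\to\mathcal Y$ is a submersion. Indeed, from nearby data in $\mathcal Y$ we rebuild the future by re-aiming the runs stage after stage, and the past by doing the same backwards in time. This gives a smooth local right inverse through every point.

Consider now two copies. If they are not a cue and one of its partners, the projection from $\mathcal Y$ to their two arcs in $Z^2$ is a submersion. Any one member of a group can be prescribed, the others being translated, which settles the case of copies not in the same group. If they are the two partners of one cue, translate the cue to meet the first. Then change the next collision time and add an impulse to the bead of the cue at the first contact. By regularity these changes can restore the second contact.

If the two copies are a cue and a partner, we project instead to
\[
\mathcal S=\{(\zeta_1,\zeta_2,t)\in Z^2\times\R:\ \Delta(t)=0\},
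\]
where $\Delta$ is the relative position of the two colliding beads along the arcs $\zeta_1,\zeta_2$. This projection is a submersion too, since the other partner can be translated.

\emph{Unwanted coincidences.} The relative position of two beads of different monads at a given time is a submersion from the labels to $\R^n$. Its zero set in labels and time has codimension $n\ge2$, so it projects to a null set of labels. Thus almost every arc in $Z$, and almost every pair of arcs in $Z^2$, has no coincidence at any time.

We claim that almost every point of $\mathcal S$ has no coincidence between the two copies except the given one. Use the states at time $t$ as coordinates. The points where another pair of beads coincides at the same time form a null set. So do those where $\dot\Delta(t)$ and $s_a(t)$ are linearly dependent, $a$ being the colliding monad of the first copy. Discard both sets.

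Let $\Delta'(t')$ be the relative position of any two beads of the two copies at a time $t'\ne t$. Suppose that $(\xi,\xi')\in\R^{2n}$ annihilates the range of the differential of $(\Delta(t),\Delta'(t'))$ on $Z^2\times\R^2$. Varying $t$ gives $\xi\cdot\dot\Delta(t)=0$. Next vary the rotation speed of the monad $a$, keeping fixed its plane of rotation and its axis at time $t'$. No bead moves at time $t'$, while the colliding bead moves at time $t$ by a nonzero multiple of $s_a(t)$. Hence $\xi\cdot s_a(t)=0$. Moreover $\xi=0$ implies $\xi'=0$, because $\Delta'$ is a submersion.

The annihilator thus has dimension at most $n-2$, and the differential has rank at least $n+2$. It follows that $\Delta'$ has rank at least two on $\mathcal S\times\{t'\ne t\}$. Its zero set lies locally in a submanifold of codimension two, whose projection to $\mathcal S$ is null. This proves the claim.

Preimages of null sets under submersions are null. Hence almost every network in $\mathcal N$ has no coincidences in $[0,T]$ other than its listed collisions. Choose one within the prescribed accuracy, and a small closed ball $\mathcal B\subset\mathcal N$ around it.

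\emph{Positive diameter.} For networks in $\mathcal B$ and small $\delta$, the corrected solutions are true motions. By compactness, the distance between any two beads is bounded below, except for a colliding pair in a short fixed interval around its collision. On that interval $\Delta$ is small, $|\dot\Delta|$ is bounded below, and $\ddot\Delta$ is bounded on each side of the impact. So $|\Delta|^2$ is strictly convex on each side. It equals $\delta^2$ at the impact, decreases just before it and increases just after it. The beads therefore do not overlap.

\emph{Replicas.} Choose the replicas one after another, each time taking a uniformly distributed point of $\mathcal B$. Every label is a submersion from $\mathcal N$ to $Z$, so it has a bounded density with compact support. The probability that a given bead of the corrected replica lies within $C\delta$ of a given point at a given time is therefore $O(\delta^n)$, uniformly in the point and in $t\in[0,T]$.

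All speeds are bounded, so to detect a contact it suffices to examine $O(1/\delta)$ equally spaced times. At most $2kN$ beads have already been placed. The probability that the new replica touches one of them is $O(N\delta^{n-1})$, which is less than one for large $N$. Hence an admissible choice exists at every step. The remaining copies are added in the same way, from a small ball of arcs without coincidences in $[0,T]$. This proves Lemma 4.

\end{document}
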